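\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[Ample stable bundles on K3 surfaces]
{On the ampleness of stable vector bundles on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
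For a complex K3 surface $X$ of genus $g$ with $\Pic X=\Z H$, Coskun, Nuer and Yoshioka have asked in which moduli spaces of stable sheaves on $X$ the general member is ample. We give the complete answer for determinant $H$, in any rank $r\geq 2$ and any genus. Kleiman's necessary condition $c_2<c_1^2$ is then sufficient, except when $\chi=r+1$ and $r\geq 2g/3$, where singular hyperplane sections produce a further obstruction. For determinant $dH$ with $d\geq 2$, we show that Kleiman's condition is sufficient when $g>2r$, and also when $d$ is large. In each rank this decides all but finitely many cases, all genera taken together.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective K3 surface with $\Pic X=\Z H$, where $H$ is ample and $H^2=2n=2g-2$. A sheaf $E$ on $X$ has Mukai vector $v=(r,d,a)$ if it has rank $r$, determinant $dH$ and Euler characteristic $r+a$. When $E$ is an ample vector bundle, one has $d\geq 1$ and
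\begin{equation}\label{eqK}
s(v):=c_1(E)^2-c_2(E)=nd^2+a-r>0,
\end{equation}
since $s(v)$ is the top self-intersection of $\OO_{\PP(E)}(1)$. This inequality of Kleiman \cite{Kl} is one of the Fulton--Lazarsfeld inequalities \cite{FL}. In this note we ask when it is also {\it sufficient} for the ampleness of the general member of the moduli space $M(v)$ of stable sheaves.

The search for the Chern classes of ample stable bundles goes back to Le Potier \cite{LP}, who considered rank two bundles on $\PP^2$. Coskun and Huizenga \cite{CH} raised the question of the sufficiency of Kleiman's inequality on minimal rational surfaces, for sufficiently ample slope. On the same surfaces, Huizenga and Kopper \cite{HK} found the moduli spaces whose general member is both ample and globally generated. For K3 surfaces, the classification of the vectors $v$ such that the general sheaf in $M(v)$ is ample is posed by Coskun, Nuer and Yoshioka in \cite[Problem 1.11]{CNY}. The earlier results on this problem known to us rely on global generation. One may twist a globally generated bundle by $H$, or apply a criterion of Beauville \cite{Be}, which covers globally generated stable bundles of rank two with determinant $H$ and at least four sections. The main difficulty lies in the range $a\leq 1$, where the expected number of sections is too small for an ample bundle to be globally generated.

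In section 2 we collect the facts needed on moduli spaces and on curves in $X$, and we reduce ampleness to the absence of trivial quotients along curves. Section 3 is about the range $a\geq 2$, where Beauville's argument works in any rank.

In section 4 we treat the vectors $(r,1,1)$. We show in Theorem \ref{thmA1} that the general bundle is ample exactly when no curve in $|H|$ is singular at $g-r$ general points, and that this happens exactly when $3r<2g$. Hence {\it Kleiman's inequality is not always sufficient}.

In section 5 we construct ample bundles with $a\leq 0$, as Lazarsfeld--Mukai bundles of very general linear series on a smooth curve $\Gamma\subset X$. The main point is a bound on the number of moduli of the clusters of points, proper or infinitely near, which the other curves in $X$ cut on $\Gamma$, see Proposition \ref{propcodim}. This completes the classification for $d=1$, stated in Theorem \ref{thmA}: {\it for $r\geq 2$, there is an ample bundle with Mukai vector $(r,1,a)$ if and only if
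$$ra\leq g,\qquad r-a\leq g-2,\qquad\text{and}\qquad 3r<2g\ \text{ when } a=1.$$}

In section 6 we consider $d\geq 2$, and we prove that \eqref{eqK} is sufficient when $g>2r$, and also when $g\geq 3$ and $d\geq r^2+2$, see Theorem \ref{thmB}. The case $g=2$ is covered for $d$ large. Our solution of the problem is therefore complete for $d=1$, while for $d\geq 2$ it leaves {\it finitely many pairs $(g,v)$ undecided in each rank}, see Corollary \ref{corB}.

Section 7 contains three examples. They show in particular that ampleness may be lost when $c_2$ decreases, and that Theorem \ref{thmB} fails if no bound on the rank is imposed.

\section{Preliminaries}

We assume from now on that $v=(r,d,a)$ with $r\geq 2$ and $d\geq 1$. The Mukai pairing is
$$\langle v(E),v(E')\rangle=-\chi(E,E')=2ndd'-ra'-r'a,$$
and we write $v^2=\langle v,v\rangle$. By {\it stable} we mean Gieseker stable, slope stability being called $\mu$-stability. The two notions agree when $r$ and $d$ are coprime. For the following result, see \cite{Mu,Yo,KLS} and \cite[Chapter 10]{Hu}.

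\begin{thm}\label{thmM}
If $M(v)$ is not empty, then it is smooth and irreducible of dimension $v^2+2$. It is not empty if $v^2>0$, or if $v$ is primitive and $v^2\geq -2$.
\end{thm}

A coherent sheaf $E$ is {\it ample} if $\OO(1)$ is ample on $\PP(E)=\operatorname{Proj}\operatorname{Sym}E$. This is an open condition in families, by \cite[Theorem 1.2.17]{PAG}.

\begin{definition}
The vector $v$ is {\it admissible} if $M(v)$ contains a vector bundle. It is {\it ample} if $M(v)$ contains an ample vector bundle.
\end{definition}

Since $M(v)$ is irreducible, an admissible vector is ample as soon as $M(v)$ contains one ample {\it sheaf}, and then the general member of $M(v)$ is an ample vector bundle.

\begin{lem}\label{lemLF}
If $M(v)$ contains a $\mu$-stable sheaf, then $v$ is admissible.
\end{lem}

\begin{proof}
Let $E$ be $\mu$-stable, of colength $\ell>0$ in $E^{**}$. Then $E^{**}$ lies in $M(r,d,a+\ell)$, which has dimension $v^2+2-2r\ell$. The quotients of length $\ell$ of $E^{**}$ depend on $(r+1)\ell$ parameters, see \cite{EL}. As $r\geq 2$, such sheaves $E$ cannot fill an open subset of $M(v)$.
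\end{proof}

Every curve in $|H|$ is integral. The bundle $H$ is globally generated, and it is very ample for $g\geq 3$, see \cite[Chapter 2]{Hu}. We need three more known facts.

\begin{thm}\label{thmC}
With the above notation, the following hold.
\begin{enumerate}
\item If $\Gamma\in|H|$ is smooth, then $h^0(A)h^1(A)\leq g$ for any line bundle $A$ on $\Gamma$.
\item A family of integral curves of geometric genus $\gamma$ in $X$ has dimension at most $\gamma$.
\item If $r<2n(d-1)$, then any subscheme of length $r$ of $X$ imposes $r$ independent conditions on $|dH|$.
\end{enumerate}
\end{thm}

Claim (1) is due to Lazarsfeld \cite{La}, and for claim (2) see \cite{DS}. Claim (3) follows from a theorem of Knutsen \cite[Theorem 1.1]{Kn}: a nef and big line bundle $L$ on a K3 surface with $L^2\geq 4(r-1)$ has the stated property, unless there is a nonzero effective divisor $D$ with $2D^2\leq L\cdot D\leq D^2+r$. For $L=dH$ and $D=eH$, these inequalities give $2e\leq d$ and $r\geq 2ne(d-e)\geq 2n(d-1)$.

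\begin{lem}\label{lemS}
Let $E$ be a torsion free sheaf which is generically generated by its global sections, with $c_1(E)=eH$.
\begin{enumerate}
\item If $e\leq 0$, then $E$ is a trivial bundle.
\item If $e=1$ and $\Hom(E,\OO_X)=0$, then $E$ is $\mu$-stable.
\end{enumerate}
\end{lem}

\begin{proof}
There is an injection $\OO_X^k\to E$, with $k$ the rank of $E$. If $e\leq 0$, its cokernel has finite length. Then $\OO_X^k\to E^{**}$ is an isomorphism, which gives (1). In case (2), it follows from (1) that any nonzero torsion free quotient of $E$ has positive degree. Hence a saturated proper subsheaf has degree at most $0$.
\end{proof}

The next lemma is a variant of Gieseker's ampleness criterion for globally generated bundles \cite{Gi}.

\begin{lem}\label{lemG}
Let $U\otimes\OO_X\to E\to T\to 0$ be an exact sequence, where $U$ is a finite dimensional vector space. Assume that $T$ has finite length, or that $T$ is a line bundle of positive degree on a smooth irreducible curve. If $E$ is not ample, then there are a smooth irreducible projective curve $B$, a nonconstant morphism $\nu:B\to X$ and a surjection $\nu^*E\to\OO_B$ whose composition with $U\otimes\OO_B\to\nu^*E$ is a nonzero linear form $\lambda\in U^*$. Moreover, $\nu$ is birational onto its image, unless this image is contained in the support of $T$.
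\end{lem}

\begin{proof}
Let $\xi=\OO_{\PP(E)}(1)$. The sections of $\xi$ coming from $U$ have base locus $\PP(T)$, and $\xi$ is ample on $\PP(T)$. In particular $\xi$ has nonnegative degree on all curves.

Suppose that $\xi$ has positive degree on all curves. Let $Y\subset\PP(E)$ be an integral subvariety of dimension $k\geq 2$, not contained in $\PP(T)$. Some section of $\xi$ is nonzero on $Y$. Its divisor on $Y$ is not empty, since $\xi|_Y$ is not trivial. By induction on $k$ we get $\xi^k\cdot Y>0$, and $\xi$ is ample by the Nakai--Moishezon criterion.

Hence there is an integral curve $B'\subset\PP(E)$ with $\xi\cdot B'=0$. Let $B$ be its normalization. The curve $B'$ lies neither in $\PP(T)$ nor in a fiber over $X$. Some element of $U$ gives a nonzero section of $\xi|_B$, so $\xi|_B\simeq\OO_B$. This yields the surjection and the form $\lambda$. At a point outside the support of $T$, a quotient of the fiber of $E$ is determined by the form it induces on $U$. This proves the last claim.
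\end{proof}

\section{On the bundles with many sections}

Both proofs in this section use the kernel of the evaluation map, as Beauville does in rank two in \cite{Be}.

\begin{prop}\label{propA2}
A stable vector bundle $E$ with Mukai vector $(r,1,a)$, where $a\geq 2$, is ample.
\end{prop}

\begin{proof}
Stability gives $H^2(E)=0$, so $U=H^0(E)$ has dimension at least $r+2$. Let $E'$ and $N$ be the image and the kernel of $U\otimes\OO_X\to E$. The sheaf $E'$ has more than $r$ independent sections, so it is not trivial. By Lemma \ref{lemS} (1) and the $\mu$-stability of $E$, it has rank $r$ and determinant $H$. Hence $E/E'$ has finite length, and $N$ is a bundle of rank at least $2$ with $c_1(N)=-H$ and $H^0(N)=0$.

Suppose that $E$ is not ample. Take $\nu$ and $\lambda$ as in Lemma \ref{lemG}, and set $C=\nu(B)$. Then $\lambda:U\otimes\OO_X\to\OO_X$ maps $N$ into $\OO_X(-C)$. This map is nonzero, since $\Hom(E',\OO_X)=0$. So its kernel $N'\subset N$ has positive rank and nonnegative degree. The quotient $(U\otimes\OO_X)/N'$ embeds in $E\oplus\OO_X$, hence it is trivial by Lemma \ref{lemS} (1). Then $N'$ is trivial as well, which contradicts $H^0(N)=0$.
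\end{proof}

\begin{prop}\label{propGG}
A globally generated vector bundle $E$ on $X$ with $H^0(E^*)=0$ and $H^1(E(H))=0$ is ample.
\end{prop}

\begin{proof}
With $U$ and $N$ defined as above, we have an exact sequence
$$0\to E^*\to U^*\otimes\OO_X\to N^*\to 0.$$
If $E$ is not ample, the form $\lambda$ of Lemma \ref{lemG} gives a nonzero section of $N^*$ vanishing along a curve. Hence $H^0(N^*(-H))\neq 0$. But this space embeds in $H^1(E^*(-H))=H^1(E(H))^*=0$.
\end{proof}

\section{Ampleness and singular hyperplane sections}

In this section $v=(r,1,1)$ and $s=s(v)=g-r$. We assume that $s\geq 1$, so that $g\geq 3$ and $s\leq g-2$. We first recall the usual birational map between $M(v)$ and the Hilbert scheme $X^{[s]}$, see for instance \cite{Ma}.

Let $Z\subset X\subset\PP^g$ be a general set of $s$ points. It is contained in a general linear section of $X$ of codimension two, which is reduced and in linear general position. Hence the linear span of $Z$ meets $X$ exactly in the reduced scheme $Z$. In other words, the space $W=H^0(\I_Z(H))$, of dimension $r+1$, generates $\I_Z(H)$. We define a vector bundle $E_Z$, with Mukai vector $v$, by the exact sequence
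\begin{equation}\label{eqZ}
0\to E_Z^*\to W\otimes\OO_X\to\I_Z(H)\to 0.
\end{equation}
Dualizing, we get
\begin{equation}\label{eqZ2}
0\to\OO_X(-H)\to W^*\otimes\OO_X\to E_Z\to\OO_Z\to 0.
\end{equation}
By \eqref{eqZ} one has $H^0(E_Z^*)=H^1(E_Z^*)=0$. So $E_Z$ is stable by Lemma \ref{lemS} (2), and $H^0(E_Z)=W^*$. It follows that $Z$ is the locus where $E_Z$ is not globally generated, and the map $Z\mapsto E_Z$ is injective. Since $\dim M(v)=2s$, the general member of $M(v)$ has the form $E_Z$.

\begin{prop}\label{propZ}
The bundle $E_Z$ is ample if and only if no curve in $|H|$ is singular at all the points of $Z$.
\end{prop}

\begin{proof}
Let $\nu:B\to C\subset X$ be the normalization of an integral curve. The pull-back of \eqref{eqZ} is the exact sequence
$$0\to\nu^*E_Z^*\to W\otimes\OO_B\to\nu^*(\I_Z(H))\to 0,$$
where the first map is injective because it is generically so. If a nonzero $\lambda\in W$ maps to zero in $\nu^*(\I_Z(H))$, then $\nu^*E_Z^*$ has a nonzero section and $E_Z$ is not ample. Conversely, if $E_Z$ is not ample, then such $C$ and $\lambda$ exist by Lemma \ref{lemG} applied to \eqref{eqZ2}.

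For such a pair, $\lambda$ vanishes on $C$. Hence $C=\divi(\lambda)$, since this divisor is integral, and in particular $Z\subset C$. So it is enough to show the following: for $C=\divi(\lambda)$ and for a point $b\in B$ lying over $z\in Z$, the germ of $\lambda$ in $\nu^*(\I_Z(H))$ at $b$ is zero if and only if $C$ is singular at $z$.

Take local coordinates $x,y$ at $z$ and write $\lambda=\alpha x+\beta y$. The ideal $(x,y)$ has the single relation $(y,-x)$. So the germ is zero exactly when
$$(\alpha,\beta)=h\cdot(y,-x)\quad\text{in }\OO_{B,b}^2,\ \text{ for some } h\in\OO_{B,b}.$$
If $C$ is smooth at $z$, then $\alpha$ or $\beta$ is a unit, and this is impossible. If $C$ is singular at $z$, then $\alpha,\beta\in(x,y)$. We may assume that $\ord_bx\leq\ord_by$. Then $h=-\beta/x$ is regular at $b$, and $hy=\alpha$ because $\alpha x+\beta y=0$ on $B$.
\end{proof}

\begin{thm}\label{thmA1}
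For $2\leq r\leq g-1$, the vector $(r,1,1)$ is ample if and only if $3r<2g$.
\end{thm}

\begin{proof}
The inequality $3r<2g$ is equivalent to $3s>g$. If $3s\leq g$, then some curve in $|H|$ is singular along $Z$, since $h^0(H)=g+1$.

Conversely, assume that for a general $Z$ there is a curve $C\in|H|$ singular along $Z$. The pairs $(C,Z)$ then form a family of dimension at least $2s$. An integral curve has finitely many singular points, so the curves $C$ themselves form a family of dimension at least $2s$. They have geometric genus at most $g-s$, and Theorem \ref{thmC} (2) gives $2s\leq g-s$. We conclude by Proposition \ref{propZ}.
\end{proof}

\section{Ampleness and infinitely near points on a curve}

In this section $a\leq 0$ and $s=s(v)>0$. Fix any smooth curve $\Gamma\in|dH|$. It has genus $G=nd^2+1$, and $K_\Gamma=\OO_\Gamma(dH)$. Set
$$c=2G-2-s=G-1+r-a\geq G+1.$$
A general line bundle $A\in\Pic^c(\Gamma)$ is globally generated, with $h^1(A)=0$ and $h^0(A)=r-a\geq r$. A general subspace $W\subset H^0(A)$ of dimension $r$ generates $A$. As in \cite{La}, we define a vector bundle $E_{A,W}$ by
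\begin{equation}\label{eqLM}
0\to E_{A,W}^*\to W\otimes\OO_X\to A\to 0.
\end{equation}
The dual sequence is
\begin{equation}\label{eqLM2}
0\to W^*\otimes\OO_X\to E_{A,W}\to K_\Gamma\otimes A^{-1}\to 0.
\end{equation}
The last term has degree $s$, and $E_{A,W}$ has Mukai vector $v$.

For $p\in\Gamma$, set $p^{(0)}=p$, and let $p^{(i+1)}$ be the point where the strict transform of $\Gamma$ meets the exceptional curve of the blow-up at $p^{(i)}$.

\begin{definition}
Let $C\neq\Gamma$ be an integral curve in $X$. For $p\in\Gamma$, let $k_p$ be the number of indices $i\geq 0$ such that the strict transform of $C$ passes through $p^{(i)}$. The {\it cluster} of $C$ on $\Gamma$ is the effective divisor $P(C)=\sum_pk_p\,p$ on $\Gamma$.
\end{definition}

\begin{lem}\label{lemP}
If $E_{A,W}$ is not ample, then $\divi(\lambda)\geq P(C)$ for some nonzero $\lambda\in W$ and some integral curve $C\neq\Gamma$.
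\end{lem}

\begin{proof}
Apply Lemma \ref{lemG} to \eqref{eqLM2}, and set $C=\nu(B)$. The constant section $\lambda$ of $W\otimes\OO_B$ comes from $\nu^*E^*_{A,W}$, so by \eqref{eqLM} it maps to zero in $\nu^*A$. As $\lambda\neq 0$, we have $C\neq\Gamma$, and $\nu$ is the normalization of $C$.

Let $b\in B$ lie over $p\in\Gamma$. Choose local coordinates $x,y$ at $p$ such that $\Gamma$ is given by $y=0$ and $x$ is not identically zero on $B$ near $b$. If $j=\ord_p\lambda$, then $x^j$ is zero in $\OO_{B,b}/(y)$, that is
$$j\cdot\ord_bx\geq\ord_by.$$
The functions $x$ and $y/x^i$ are local coordinates at $p^{(i)}$. So the branch $b$ passes through $p^{(i)}$ exactly when $i\cdot\ord_bx<\ord_by$, which forces $i<j$. This holds for all the branches at $p$, and hence $k_p\leq j$.
\end{proof}

\begin{prop}\label{propcodim}
Assume that $d=1$, or that $r<2n(d-1)$. Then, for any $k$, the clusters $P(C)$ of degree $k$ lie in a countable union of subvarieties of codimension at least $r$ in the symmetric product $\Gamma^{(k)}$.
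\end{prop}

\begin{proof}
We divide the integral curves $C\neq\Gamma$ into countably many irreducible algebraic families, along which the following data are constant: the class $eH$, the geometric genus $\gamma$, and the positive coefficients in
$$P(C)=\sum_{j=1}^lk_jp_j,\qquad C|_\Gamma=\sum_{j=1}^lt_jp_j,$$
where the points $p_j$ are distinct. Fix one such family. Let $\mathcal P\subset\Gamma^{(k)}$ be the set of its clusters, and let $P=P(C)$ be a general one. We have to show that $k-\dim\mathcal P\geq r$. Note that for $d=1$ the conditions $a\leq 0$ and $s>0$ imply $r\leq g-2$.

Let $m_1,\dots,m_k\geq 1$ be the multiplicities of the strict transforms of $C$ at the $k$ points counted by $P$. Noether's formula and the genus formula give
\begin{equation}\label{eqN}
\sum_im_i=2nde,\qquad \sum_i\binom{m_i}{2}\leq ne^2+1-\gamma.
\end{equation}

\medskip
{\bf Case $e=1$.} Since $\binom{m_i}{2}\geq m_i-1$, we get $\gamma\leq g-2nd+k$. By Theorem \ref{thmC} (2) one has $\dim\mathcal P\leq\gamma$. Hence
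$$k-\dim\mathcal P\geq 2nd-g.$$
The right hand side is $g-2$ for $d=1$, and it is at least $2n(d-1)$ in general. So it is at least $r$ under either assumption.

\medskip
{\bf Case $e\geq 2$.} The $l$-tuples $(p_j)$ coming from our family lie in one fiber of the map
$$\Gamma^l\to\Pic(\Gamma),\qquad (p_j)\mapsto\OO_\Gamma\Big(\sum t_jp_j\Big),$$
namely the fiber over $\OO_\Gamma(eH)$. The transpose of the differential of this map sends $\omega\in H^0(K_\Gamma)$ to $(t_j\omega(p_j))_j$. By Riemann--Roch, the kernel of the differential has dimension $h^0(\sum p_j)-1\leq h^0(P)-1$. Hence
\begin{equation}\label{eqAJ}
k-\dim\mathcal P\geq k+1-h^0(P)=G-h^0(K_\Gamma-P).
\end{equation}
On the other hand, \eqref{eqN} gives $\sum m_i^2\leq 2ne^2+2nde+2$. The Cauchy--Schwarz inequality and $e\geq 2$ then yield
\begin{equation}\label{eqCS}
k\geq\frac{(2nde)^2}{2ne^2+2nde+2}\geq\frac{8n^2d^2}{4n+2nd+1}.
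\end{equation}

Assume first that $d\geq 2$. Then \eqref{eqCS} gives $k\geq 8n^2d^2/(4nd+1)>2nd-1\geq r$. By Theorem \ref{thmC} (3), a subdivisor of $P$ of degree $r$ imposes $r$ conditions on $|K_\Gamma|$, and we conclude by \eqref{eqAJ}.

Assume now that $d=1$. Then \eqref{eqCS} gives
$$k\geq\frac{8n^2}{6n+1}>\frac{4n-1}{3}.$$
Set $i=h^0(K_\Gamma-P)$, so that $h^0(P)=k-n+i$. If $i\geq 3$, Theorem \ref{thmC} (1) implies
$$k\leq n-i+\frac{g}{i}\leq n-3+\frac{n+1}{3}=\frac{4n-8}{3},$$
a contradiction. So $i\leq 2$, and \eqref{eqAJ} gives $k-\dim\mathcal P\geq g-2\geq r$.
\end{proof}

\begin{thm}\label{thmLM}
Let $a\leq 0$ and $s(v)>0$, and assume that $d=1$ or $r<2n(d-1)$. Then, for any smooth curve $\Gamma\in|dH|$ and a very general pair $(A,W)$, the bundle $E_{A,W}$ is ample.
\end{thm}

\begin{proof}
By Proposition \ref{propcodim}, the effective divisors of degree $c$ which contain some cluster $P(C)$ lie in a countable union of closed subvarieties $\Sigma_j\subset\Gamma^{(c)}$ of codimension at least $r$. For a very general $A\in\Pic^c(\Gamma)$, each $\Sigma_j\cap|A|$ is empty or has codimension at least $r$ in the projective space $|A|$. A very general linear subspace of dimension $r-1$ in $|A|$ avoids all these sets. The claim follows from Lemma \ref{lemP}.
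\end{proof}

We can now give the classification for determinant $H$.

\begin{thm}\label{thmA}
Let $v=(r,1,a)$ with $r\geq 2$. Then the following are equivalent.
\begin{enumerate}
\item There is an ample vector bundle on $X$ with Mukai vector $v$.
\item The space $M(v)$ is not empty, and its general member is an ample vector bundle.
\item One has $ra\leq g$ and $r-a\leq g-2$, and in addition $3r<2g$ if $a=1$.
\end{enumerate}
\end{thm}

\begin{proof}
A nonzero torsion free quotient of an ample bundle has positive degree, as one sees by restricting to a general curve in $|H|$. So an ample bundle with determinant $H$ is $\mu$-stable, and (1) is equivalent to (2).

The inequality $ra\leq g$ says that $v^2\geq-2$. By Theorem \ref{thmM} and Lemma \ref{lemLF}, it holds exactly when $v$ is admissible. The inequality $r-a\leq g-2$ is \eqref{eqK}. Both are therefore necessary, and we assume that they hold.

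If $a\geq 2$, then $v$ is ample by Proposition \ref{propA2}. If $a=1$, we apply Theorem \ref{thmA1}. If $a\leq 0$, Theorem \ref{thmLM} gives an ample bundle with Mukai vector $v$.
\end{proof}

\section{On the bundles with non-primitive determinant}

For $d\geq 2$ an ample bundle need not be stable, so we have to compare the bundles $E_{A,W}$ with stable ones. We use the following parts of \cite[Theorem 1.1]{CNY}.

\begin{thm}\label{thmCNY}
Assume that $M(v)$ is not empty, and let $E$ be its general member.
\begin{enumerate}
\item If $n\geq r$ or $d\geq r\lfloor r/n\rfloor+2$, then $E$ has at most one nonzero cohomology group.
\item Let $a\geq 2$ and $n\geq 2$. If $n\geq 2r$ or $d\geq\lfloor 2r/n\rfloor+r$, then $E$ is globally generated.
\end{enumerate}
\end{thm}

Sharp criteria for the existence of $\mu$-stable sheaves are due to Yoshioka, see \cite{Yo}. The following rough bound is enough for us.

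\begin{lem}\label{lemMu}
Let $l=\gcd(r,d)$. If $v^2\geq 3l^3$, then the general member of $M(v)$ is a $\mu$-stable vector bundle.
\end{lem}

\begin{proof}
By Theorem \ref{thmM} and Lemma \ref{lemLF}, it is enough to rule out that every $V\in M(v)$ fits in an exact sequence $0\to S\to V\to Q\to 0$, with $S$ and $Q$ nonzero $\mu$-semistable sheaves of the same slope. Suppose that this is the case. Then a component of a relative Quot scheme dominates the base of a local universal family. By generic smoothness, we may choose the sequence so that every first order deformation of $V$ extends to the pair $S\subset V$. This means that $\Ext^1(V,V)\to\Ext^1(S,Q)$ is zero. By Serre duality, the composition
$$\Ext^1(Q,S)\to\Ext^1(Q,V)\to\Ext^1(V,V)$$
is zero, and hence
$$\langle v(S),v(Q)\rangle\leq\dim\Ext^1(Q,S)\leq\dim\Hom(Q,Q)+\dim\Hom(S,V).$$

Let $l_1r/l$ and $l_2r/l$ be the ranks of $S$ and $Q$, so that $l_1,l_2$ are positive integers with sum $l$. Filtrations with $\mu$-stable factors show that $\dim\Hom(F,F')\leq ij$ for $\mu$-semistable sheaves $F,F'$ of our slope and of ranks $ir/l$, $jr/l$. In particular $v(F)^2\geq-2i^2$. So
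$$\langle v(S),v(Q)\rangle\leq l_2^2+l_1l,$$
and the numbers $y_1=v(S)^2/l_1+2l_1$ and $y_2=v(Q)^2/l_2+2l_2$ are nonnegative. The vector $v(S)/l_1-v(Q)/l_2$ has the form $(0,0,*)$, hence it is isotropic. This gives $y_1+y_2=v^2/l+2l$ and
$$2\langle v(S),v(Q)\rangle=l_2y_1+l_1y_2-4l_1l_2>v^2/l-4l_1l_2.$$
It follows that $v^2/l<2l^2+2l_1l_2<3l^2$, a contradiction.
\end{proof}

Let $V$ be a globally generated $\mu$-stable bundle with Mukai vector $(r,d,b)$. By Bertini's theorem, $r$ general sections of $V$ give an exact sequence
$$0\to\OO_X^r\to V\to\LL\to 0,$$
where $\LL$ is a line bundle of degree $s(r,d,b)$ on a smooth curve $\Gamma\in|dH|$. For a reduced divisor $D$ of degree $m$ on $\Gamma$, let $V_D\subset V$ be the inverse image of $\LL(-D)$. It is a $\mu$-stable sheaf with Mukai vector $(r,d,b-m)$, and it fits in an exact sequence
\begin{equation}\label{eqVD}
0\to\OO_X^r\to V_D\to\LL(-D)\to 0.
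\end{equation}

\begin{prop}\label{propneg}
Let $r<2n(d-1)$. Assume that there is a globally generated $\mu$-stable bundle $V$ of rank $r$ and determinant $dH$ with $H^1(V)=0$. Then any vector $v=(r,d,a)$ with $a\leq 0$ and $s(v)>0$ is ample.
\end{prop}

\begin{proof}
With the above notation, one has $h^0(V)=r+b$ and $h^0(\LL)=b$. Take a general $D$ of degree $b-a\geq b$. Then $\LL(-D)$ belongs to the open set $J\subset\Pic^{s(v)}(\Gamma)$ of line bundles $N$ with $h^0(N)=0$.

By Serre duality on $X$, the spaces $\Ext^1_X(N,\OO_X^r)=(H^1(N)^*)^r$ have constant dimension for $N\in J$, and $\Hom_X(N,\OO_X^r)=0$. So they form a vector bundle over $J$, whose total space is irreducible and carries a flat family of extensions, see \cite{Lan}. This family contains the $\mu$-stable sheaf $V_D$, by \eqref{eqVD}. It also contains an ample bundle $E_{A,W}$, by \eqref{eqLM2} and Theorem \ref{thmLM}. Since $\mu$-stability, local freeness and ampleness are open conditions, its general member has all three properties.
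\end{proof}

\begin{thm}\label{thmB}
Let $v=(r,d,a)$ be an admissible vector with $d\geq 2$. Assume that $g>2r$, or that $g\geq 3$ and $d\geq r^2+2$. Then $v$ is ample if and only if $s(v)>0$.
\end{thm}

\begin{proof}
We have to prove that the condition is sufficient. Our assumption says that $n\geq 2r$, or that $n\geq 2$ and $d\geq r^2+2$.

\medskip
{\bf Case $a\geq 2$.} A general $E\in M(v)$ is a globally generated bundle by Theorem \ref{thmCNY} (2). Both $\chi(E)$ and $\chi(E(H))$ are positive. So Theorem \ref{thmCNY} (1), applied to $v$ and to its twist by $H$, gives $H^1(E)=H^1(E(H))=0$. Stability gives $H^0(E^*)=0$, and $E$ is ample by Proposition \ref{propGG}.

\medskip
For the other two cases, consider the vector $w=(r,d,2)$, with $w^2=2nd^2-4r$. If $n\geq 2r$, then $w^2\geq 4r(d^2-1)\geq 3rd^2$. If $d\geq r^2+2$, then $w^2\geq 3r^3$. So Lemma \ref{lemMu} applies to $w$. Together with the first case, it shows that a general $V\in M(w)$ is a $\mu$-stable, globally generated and ample bundle, with $H^1(V)=0$ and $h^0(V)=r+2$.

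\medskip
{\bf Case $a\leq 0$.} One has $r<2n(d-1)$, and we apply Proposition \ref{propneg}.

\medskip
{\bf Case $a=1$.} The sections of $V$ define a finite surjective morphism $\pi:\PP(V)\to\PP^{r+1}$. By Theorem \ref{thmC} (2), the surface $X$ contains only countably many rational curves. So we can choose a point $q\in\PP(V)$ where $\pi$ is \'etale, and whose image $x\in X$ lies on no rational curve. Let $E$ be the kernel of the surjection $V\to\C_x$ given by $q$. It is a $\mu$-stable sheaf with Mukai vector $v$, and we claim that it is ample.

The space $U=H^0(E)$ consists of the linear forms on $\PP^{r+1}$ vanishing at $\pi(q)$. Since $\pi^{-1}(\pi(q))$ is finite, $U$ generates $E$ outside a finite set. Suppose that $E$ is not ample, and take $\nu:B\to X$ and $\lambda\in U^*$ as in Lemma \ref{lemG}. The surjection $\nu^*E\to\OO_B$ extends to a surjection from $\nu^*V$ onto a line bundle $Q\supset\OO_B$. This lifts $\nu$ to a morphism $\tilde\nu:B\to\PP(V)$, which is birational onto its image because $\nu$ is.

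The subspace $\ker\lambda$ has codimension two in $H^0(V)$, and it vanishes on $\tilde\nu(B)$. Hence $\pi\tilde\nu$ maps $B$ onto a line $\Lambda$ through $\pi(q)$. Choose $u\in U$ with $\lambda(u)\neq 0$. It vanishes at $\pi(q)$, and it generates the subsheaf $\OO_B\subset Q$. So, at any point $b\in B$ over $\pi(q)$, the map from $V$ onto the fiber of $Q$ at $b$ is zero on $E$. This means that $\tilde\nu(b)=q$.

Near $q$, the curve $\pi^{-1}(\Lambda)$ is smooth and \'etale over $\Lambda$. It follows that there is exactly one such point $b$, and that $B\to\Lambda$ is unramified at $b$. So $B\to\Lambda$ has degree one. Then $\nu(B)$ is a rational curve through $x$, a contradiction.
\end{proof}

The last result does not cover $g=2$. For this genus we use the following non-effective statement.

\begin{prop}\label{propas}
Fix $X$ and $r$. If $d$ is large enough, then any admissible vector $v=(r,d,a)$ with $s(v)>0$ is ample.
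\end{prop}

\begin{proof}
We may fix the class of $d$ modulo $r$. By Lemma \ref{lemMu}, there is a $\mu$-stable bundle $V_0$ of rank $r$ whose determinant is in this class. Let $V$ be its twist with determinant $dH$, and write $v(V)=(r,d,b)$. For $d$ large, $V(-H)$ and $V$ are globally generated, $H^1(V)=0$ and $r<2n(d-1)$. So Proposition \ref{propneg} settles the case $a\leq 0$.

If $a>b$, then $-2\leq v^2<v(V_0)^2$. Hence $v$ is a twist of one of finitely many admissible vectors, and any fixed bundle becomes ample after a large twist.

Assume finally that $1\leq a\leq b$. The construction \eqref{eqVD}, applied to $V(-H)$ with $\deg D=b-a$, gives a sheaf $E'$ such that $E'(H)\in M(v)$. This sheaf contains $\OO_X^r$, and the quotient is a line bundle on a smooth irreducible curve, of degree
$$s(v)-2n(r+1)d+nr(r+1).$$
This degree is positive for $d$ large, since $s(v)>nd^2-r$. As in the proof of Lemma \ref{lemG}, the class $\xi$ of $\OO_{\PP(E')}(1)$ is then nef. Since $\xi+mH$ is ample for $m$ large, so is $\xi+H$. Hence $E'(H)$ is ample.
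\end{proof}

\begin{cor}\label{corB}
Fix $r\geq 2$. Among the pairs $(g,v)$, with $v$ an admissible vector of rank $r$ and $s(v)>0$, there are only finitely many for which $v$ fails to be ample on some K3 surface of genus $g$ and Picard rank one. All of them satisfy $g\leq 2r$.
\end{cor}

\begin{proof}
If $g>2r$, then $v$ is ample by Theorems \ref{thmA} and \ref{thmB}. If $3\leq g\leq 2r$, an exception has $d\leq r^2+1$ by Theorem \ref{thmB}.

For $g=2$, the bound in Proposition \ref{propas} can be chosen independently of $X$. Indeed, its proof only requires fixed twists of stable bundles with finitely many given Mukai vectors to be globally generated and without higher cohomology. Polarized K3 surfaces of genus $2$ form a bounded family, and so do the stable sheaves on them with a given Mukai vector, see \cite[Theorem 3.3.7]{HL}.

So $g$ and $d$ are bounded, and then $r-nd^2<a\leq(nd^2+1)/r$ leaves finitely many values of $a$.
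\end{proof}

\section{Some examples}

\begin{ex}
Let $r=2$ and $d=1$, so that $c_2=g+1-a$. By Theorem \ref{thmA}, an ample rank two bundle with determinant $H$ exists if and only if
$$g\geq 4\qquad\text{and}\qquad \frac g2+1\leq c_2\leq 2g-3.$$
The values $c_2\leq g-1$ correspond to $a\geq 2$, which is the situation of \cite{Be}.

On a quartic surface, the vector $(2,1,1)$ is admissible and satisfies $c_2=3<4=c_1^2$, but it is not ample. Here $Z$ is a single point, and $E_Z$ has a trivial quotient on the normalization of the section of $X$ by the tangent plane at this point.
\end{ex}

\begin{ex}
For $g\geq 4$, the largest rank of an ample bundle with determinant $H$ is $g-2$. It is attained by the vector $(g-2,1,0)$, for which $c_1^2-c_2=1$.

For $2g/3\leq r\leq g-2$, the vector $(r,1,0)$ is ample, while the admissible vector $(r,1,1)$ is not. For instance, when $g=6$ the general stable bundle of rank $4$ with determinant $H$ is ample for $c_2=9$, but no such bundle is ample for $c_2=8$.
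\end{ex}

\begin{ex}
Let $d\geq 3$ and $v=(2nd+1,d,0)$. Then $v^2>0$ and the rank is prime to $d$, so $v$ is admissible. Moreover $s(v)=nd(d-2)-1>0$. However, $|H|$ contains a rational curve, see \cite[Chapter 13]{Hu}. On its normalization, a bundle with Mukai vector $v$ has degree $2nd$, which is less than its rank. So $v$ is not ample, and Theorem \ref{thmB} does not hold without some bound on $r$ in terms of $g$ and $d$.
\end{ex}

\end{document}
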